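\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{Discord and the production of entanglement\\ by spin-flip dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when quantum block spin-flip (heat-bath) dynamics produces entanglement, for any finite block, a finite or infinite environment, and any positive temperature. If the reference state has zero discord on the block, the evolution is a local operation with one-way classical communication. In every other case some product state immediately acquires distillable entanglement. For an infinite lattice, the rate of production is at least a universal constant times the square of a commutator measure of discord, and this exponent is optimal. We also show how to read the answer from two-point correlation functions.
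\end{abstract}

\section{Introduction}

The ability to create entanglement\footnote{Separability, distillability, negativity and the facts on operator algebras used below are recalled in Appendix A.} distinguishes a quantum coupling of two systems from one that can be imitated by classical messages. For a Hamiltonian evolution this ability can be read from the interaction term. The question is less direct for the stochastic dynamics of Majewski and Zegarlinski \cite{MZ}. There a block of spins is erased at random times and resampled by the Accardi--Cecchini conditional expectation \cite{AC} of a reference state, whose dual is the Petz recovery map \cite{Petz}. No interaction term appears in the generator.

Koziel and Majewski \cite{KM} asked whether this dynamics entangles the block with its environment. They analyzed a family of two-qubit reference states to first order in time and argued that entanglement appears in general. In arbitrary finite dimension they proved that a certain correlation function fails to factorize for a dense set of separable reference states. They left a full description open. Later work on examples found signatures of quantum correlations for the XXZ model and none for the Ising model \cite{KM2,Maj}. The same generators have since been studied as heat-bath Gibbs samplers, mainly for their speed of convergence \cite{KB,BCLPR}.

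Three other lines of work are close to the question. Short-time tests based on the partial transpose detect entanglement production by a given generator \cite{BFP}. Discord \cite{OZ,DVB} can be turned into entanglement with an added measuring apparatus \cite{act}, and it is reflected in the entanglement of purifications \cite{pur}. Finally, Gibbs states of local Hamiltonians are separable at high temperature \cite{BLMT}, so that any entanglement produced there is transient. To our knowledge, none of these works identifies the reference states for which the spin-flip dynamics entangles.

We show that \emph{they are exactly the states with nonzero discord on the block} (Proposition \ref{main}). No apparatus is added, and the environment may be an arbitrary factor, so the thermodynamic limit is covered. We also bound the rate of production from below by the square of a measure of discord (Proposition \ref{rate}). On an infinite lattice the constant is independent of the block, the interaction and the temperature.

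Section 2 fixes the setting. Section 3 contains the two results just described, their form for lattice Hamiltonians, and the time course of entanglement at high temperature. Section 4 treats correlation functions, and Section 5 discusses the scope of the results. The matrix inequality behind the rate estimate is proved in Appendix B.

\section{Quantum block spin-flip dynamics}

The block has the algebra $\cA_1=M_n$, $n\ge2$, and the environment is a factor $\cA_2$. Let $\omega$ be a faithful normal state on $\cA=\cA_1\ot\cA_2$, with density $\rho$ and marginals $\rho_1=\Tr_2\rho$, $\rho_2=\Tr_1\rho$. If $\cA_2$ is of type I, that is $\cA_2=\cB(\cH_2)$, these are density matrices. Otherwise they belong to the non-commutative $L_1$ spaces. The setting of \cite{KM} is $\dim\cH_2<\infty$. For any state $\sigma$ on $\cA$ we denote its restriction to $\cA_2$ by $\sigma_2$.

Write $S=\rho^{1/2}=\sum_{ij}\kb{e_i}{e_j}\ot S_{ij}$, where $\{e_i\}$ is an orthonormal basis of $\bC^n$. Since $\sum S_{ij}^*S_{ij}=\rho_2$, there are unique $\gamma_{ij}\in\cA_2$ with $S_{ij}=\gamma_{ij}\rho_2^{1/2}$, and $\sum\gamma_{ij}^*\gamma_{ij}=\one$. Thus $\gamma=\rho^{1/2}\rho_2^{-1/2}$ is always bounded. The dynamics is
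\[
T_t=e^{t(E-\mathrm{id})},\qquad E(f)=\one\ot\Tr_1(\gamma^*f\gamma).
\]
For a state $\varphi$ on $\cA_2$, let $R\varphi(f)=\varphi(\Tr_1\gamma^*f\gamma)$ be the state after one flip. Expanding the exponential, we find that $\sigma_t=\sigma\circ T_t$ satisfies
\begin{equation}\label{poisson}
\sigma_t=e^{-t}\sigma+te^{-t}R\sigma_2+(1-e^{-t}-te^{-t})R\varphi_t
\end{equation}
for some state $\varphi_t$. The last coefficient is at most $t^2/2$.

A pure state $\varphi$ on $\cA_2$ is given by a unit vector $b$ in an irreducible representation on a Hilbert space $\cK$. We omit the representation from the notation. Then $R\varphi$ has the density matrix
\begin{equation}\label{Mb}
M_b=\gamma(\one\ot\kb bb)\gamma^*=\sum_j\kb{\eta_j}{\eta_j},\qquad
\eta_j=\sum_ie_i\ot\gamma_{ij}b\in\bC^n\ot\cK .
\end{equation}

\begin{defn}
The state $\omega$ has \emph{zero discord on the block} if $\rho=\sum_i\kb{e_i}{e_i}\ot\rho^{(i)}$ for some orthonormal basis $\{e_i\}$.
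\end{defn}

To measure the failure of this property, expand $S$ in a Hermitian basis of $M_n$ and orthonormalize the coefficients over the reals. This gives a finite sum
\begin{equation}\label{AB}
S=\sum_\mu A_\mu\ot B_\mu,\qquad A_\mu=A_\mu^*,\quad B_\mu=B_\mu^*,\quad\Tr B_\mu B_\nu=\delta_{\mu\nu}.
\end{equation}
With $\|\cdot\|_2$ the Hilbert--Schmidt norm, put
\[
Q=\Big(\sum_{\mu\nu}\big\|[A_\mu,A_\nu]\big\|_2^2\Big)^{1/2}.
\]
This number does not depend on the choice of the orthonormal system. It vanishes exactly when the $A_\mu$ have a common eigenbasis, that is, when $\omega$ has zero discord on the block. It is a version, for $\rho^{1/2}$, of the commutator criteria of \cite{DVB,Guo}.

We shall also use the map $\Theta(Y)=\sum_\mu A_\mu YA_\mu$ on $M_n$. By (\ref{AB}),
\begin{equation}\label{theta}
\Theta(\one)=\rho_1,\qquad
\Tr Y^*\Theta(Y)=\big\|\rho^{1/4}(Y\ot\one)\rho^{1/4}\big\|_2^2>0\quad(Y\ne0).
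\end{equation}
The Pauli matrices are denoted by $s^1,s^2,s^3$.

\section{Evolution of entanglement}

Our first aim is the following alternative. Throughout, ``distillable'' means distillable from a single copy, and PPT means that the partial transpose is positive.

\begin{prop}\label{main}
\begin{enumerate}
\item[(i)] If $\omega$ has zero discord on the block, then every $T_t$ can be realized by local operations and classical communication from the environment to the block. In particular, separable states stay separable.
\item[(ii)] Otherwise there are a normal product state $\sigma$ and $t_0>0$ such that $\sigma_t$ is distillable for all $0<t<t_0$. If $\cA_2=\cB(\cH_2)$, then $\sigma$ can be chosen pure.
\end{enumerate}
\end{prop}

We first study one flip and then pass to the semigroup.

\subsection{Entanglement after a single flip}

Part (a) of the next lemma is the known criterion for states of low rank \cite{KCKL}.

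\begin{lem}\label{normal}
\begin{enumerate}
\item[(a)] Let $X,Y\in M_n$ with $X$ invertible. The operator
$\left(\begin{smallmatrix}XX^*&XY^*\\YX^*&YY^*\end{smallmatrix}\right)$
on $\bC^n\ot\bC^2$ is PPT if and only if $X^{-1}Y$ is normal.
\item[(b)] If $P>0$, $Y=Y^*$ and $P^{-1}Y$ is normal, then $[P,Y]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $Z=X^{-1}Y$. Transposition on $\bC^2$ and congruence by $X^{-1}$ give
$\left(\begin{smallmatrix}\one&Z\\Z^*&ZZ^*\end{smallmatrix}\right)$.
Its Schur complement $ZZ^*-Z^*Z$ is traceless, so it is positive exactly when it is zero.

(b) The matrix $P^{-1}Y$ is similar to $P^{-1/2}YP^{-1/2}$, so its spectrum is real. Being normal, it is self-adjoint.
\end{proof}

For a type I environment we let the input vector vary holomorphically. We use the principle, known from \cite{GV}, that a holomorphic family of normal operators is commutative.

\begin{lem}\label{typeI}
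If $\cA_2=\cB(\cH_2)$ and $Q>0$, then $M_b$ is distillable for some unit vector $b\in\cH_2$.
\end{lem}

\begin{proof}
For $c,u\in\cH_2$ let $S(c,u)=(\one\ot\la c|)S(\one\ot|u\ra)\in M_n$. By polarization, the matrices $S(u,u)$ span the same space as the $A_\mu$. Hence two of them do not commute. Let $c_0,c_1$ be an orthonormal basis of the plane $V$ spanned by the two corresponding vectors, and put
\[
P=S(c_0,c_0),\qquad K=S(c_1,c_0),\qquad L=S(c_1,c_1).
\]
Then $P,K,K^*,L$ do not all commute. Since $S$ is positive and injective,
\begin{equation}\label{schur}
P>0,\qquad L-KP^{-1}K^*>0 .
\end{equation}

Suppose that no $M_b$ is distillable. Take $b$ proportional to $\rho_2^{1/2}(c_0+zc_1)$ and compress $M_b$ to $\bC^n\ot V$. By Lemma \ref{normal}(a),
\[
W(z)=(P+zK^*)^{-1}(K+zL)=\sum_{j\ge0}W_jz^j
\]
is normal for all small $z\in\bC$. The coefficient of $z^j\bar z^k$ in $[W(z),W(z)^*]$ gives $[W_j,W_k^*]=0$ for all $j,k$. In particular each $W_k$ is normal, and so is a polynomial in $W_k^*$. Thus the $W_j$ generate a commutative unital $*$-algebra $\cC$. The first coefficients are
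\[
W_0=P^{-1}K,\qquad W_1=P^{-1}D,\qquad W_2=-P^{-1}K^*W_1,
\]
where $D=L-K^*P^{-1}K$ is self-adjoint.

We claim that $W_1$ is invertible. Lemma \ref{normal}(b) gives $[P,D]=0$. The projection $e$ onto $\ker D=\ker W_1$ therefore commutes with $P$. It belongs to $\cC$, so it also commutes with $W_0$, and hence with $K$ and $K^*$. By cyclicity of the trace,
\[
\Tr eP^{-1}(L-KP^{-1}K^*)=\Tr eP^{-1}(L-K^*P^{-1}K)=\Tr eP^{-1}D=0 .
\]
Since $eP^{-1}\ge0$, (\ref{schur}) forces $e=0$.

It follows that $P^{-1}K^*=-W_2W_1^{-1}$ and $P^{-1}L=W_1+P^{-1}K^*W_0$ lie in $\cC$, as does $P^{-1}K$. Lemma \ref{normal}(b), applied to $L$, $K+K^*$ and $i(K-K^*)$, shows that $P$ commutes with $K,K^*,L$. As $\cC$ is commutative, these three also commute with each other. This is a contradiction.
\end{proof}

For a large environment we compare $M_b$ with the fixed density matrix
\begin{equation}\label{M}
M=\sum_{\mu\nu}A_\mu A_\nu\ot\kb{B_\mu}{B_\nu}\qquad\text{on }\bC^n\ot L_2(\cA_2).
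\end{equation}
It is obtained from (\ref{Mb}) on replacing $\gamma_{ij}b$ by $S_{ij}$. It describes the block, the environment and the mirror copy of the environment in the canonical purification of $\omega$. The next lemma says that a large environment can supply its own mirror copy. Part (a) uses Glimm's theorem much as it is used for elementary operators in \cite{AMS}. Part (b) is a typicality estimate in the spirit of \cite{PSW}.

\begin{lem}\label{approx}
The supports of the second marginals of $M$ and of each $M_b$ can be embedded isometrically in $\bC^{n^2}$ so that the following holds.
\begin{enumerate}
\item[(a)] If $\cA_2$ is not of type I, the infimum of $\|M_b-M\|_1$ over pure states of $\cA_2$ is zero.
\item[(b)] If $\cA_2=\cB(\cH_2)$, then $\|M_b-M\|_1\le2n^{1/2}(\Tr\rho_2^2)^{1/4}$ for some unit vector $b\in\cH_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Xi(\varphi)$ be the $n^2\times n^2$ density matrix with entries $\varphi(\gamma_{ij}^*\gamma_{kl})$. The vectors $\gamma_{ij}b$ have Gram matrix $\Xi(\varphi)$, and the vectors $S_{ij}$ have Gram matrix $\Xi(\omega_2)$. Map each family isometrically onto the columns of the square root of its Gram matrix. Then $M_b$ and $M$ are marginals of unit vectors of the form $\sum_j\eta_j\ot e_j$, and
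\begin{equation}\label{ps}
\|M_b-M\|_1\le2\|\Xi(\varphi)^{1/2}-\Xi(\omega_2)^{1/2}\|_2\le2\|\Xi(\varphi)-\Xi(\omega_2)\|_1^{1/2}.
\end{equation}
The last step is the Powers--St\o rmer inequality. In case (a) the pure states are weak$^*$ dense in the state space (Appendix A), which proves the claim.

In case (b) write $\rho_2=\sum p_k\kb{\phi_k}{\phi_k}$ and take $b=\sum p_k^{1/2}e^{i\theta_k}\phi_k$ with independent uniform phases. For bounded $X$, the variable $\la b,Xb\ra$ has mean $\Tr\rho_2X$ and variance
\[
\sum_{k\ne l}p_kp_l|\la\phi_k,X\phi_l\ra|^2\le\Tr\rho_2X\rho_2X^*.
\]
Sum this over $X=\gamma_{ij}^*\gamma_{kl}$ and use $\sum\gamma_{ij}\rho_2\gamma_{ij}^*=\sum S_{ij}S_{ij}^*=\rho_2$. The mean of $\|\Xi(\varphi)-\Xi(\omega_2)\|_2^2$ is then at most $\Tr\rho_2^2$. Since $\|\cdot\|_1\le n\|\cdot\|_2$ for these matrices, (\ref{ps}) gives (b).
\end{proof}

\begin{lem}\label{nonI}
If $\cA_2$ is not of type I and $Q>0$, then $M_b$ is distillable for some pure state of $\cA_2$.
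\end{lem}

\begin{proof}
Distillability is an open condition, so by Lemma \ref{approx}(a) it suffices to prove it for $M$. The matrix $P=\sum_\mu(\Tr A_\mu)A_\mu$ is positive definite. Indeed, for $a\ne0$ and $Y_i=\kb{e_i}{a}$, (\ref{theta}) gives $\la a,Pa\ra=\sum_i\Tr Y_i^*\Theta(Y_i)>0$. After a real rotation of the $B_\mu$ we may therefore assume $A_1>0$.

Suppose that $M$ is not distillable. Compress it to the plane spanned by $B_1$ and a unit vector $\sum_{\mu>1}\bar z_\mu B_\mu$. By Lemma \ref{normal}(a), $A_1^{-1}\sum_{\mu>1}z_\mu A_\mu$ is normal for all complex $z_\mu$. By Lemma \ref{normal}(b), $A_1$ commutes with every $A_\mu$. Hence $A_\mu+iA_\nu$ is normal for $\mu,\nu>1$, which means $[A_\mu,A_\nu]=0$. Thus $Q=0$.
\end{proof}

\subsection{From a single flip to the semigroup}

An entangled admixture need not make a state entangled, so the term $e^{-t}\sigma$ in (\ref{poisson}) requires care. We choose a witness that vanishes on $\sigma$.

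\begin{proof}[Proof of Proposition \ref{main}]
(i) In a suitable basis $\rho$, and hence $S$ and $\gamma$, are block diagonal. Then
\[
E(F\ot G)=\sum_i\la e_i,Fe_i\ra\,\one\ot\gamma_{ii}^*G\gamma_{ii}.
\]
To realize $T_t$, the environment draws a Poisson number $k$ of mean $t$ and applies the instrument $\{\gamma_{ii}\}$ $k$ times. If $k\ge1$, it sends the last outcome $i$, and the block is prepared in the state $e_i$.

(ii) Let $\varphi$, with vector $b$, be the pure state given by Lemma \ref{typeI} or \ref{nonI}. There is a plane $V\subset\cK$ such that the compression of $M_b$ to $\bC^n\ot V$ is not PPT. Choose an orthonormal basis $c_0,c_1$ of $V$ with $c_1\perp b$. By Kadison's transitivity theorem there are $x_0,x_1\in\cA_2$ such that $x_j$ acts as $\kb{b}{c_j}$ on $b$ and on all the vectors $\gamma_{kl}b$. Then
\[
R\varphi(F\ot x_j^*x_k)=\Tr M_b(F\ot\kb{c_j}{c_k}).
\]
Consequently there are $u_0,u_1\in\bC^n$ such that
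\begin{equation}\label{witness}
R\varphi(w)<0,\qquad\varphi(x_1^*x_1)=0,\qquad\text{where }w=\sum_{j,k=0}^1\kb{u_k}{u_j}\ot x_j^*x_k .
\end{equation}

In the type I case $\varphi$ is normal. In the other case we replace it by a normal state while keeping (\ref{witness}). Let $q$ be the spectral projection of $x_1^*x_1$ for $[\delta,\infty)$, so that $\varphi(q)=0$. For small $\delta>0$, replacing $x_1$ by $x_1q$ preserves (\ref{witness}). Take normal states $\varphi_\iota$ converging weak$^*$ to $\varphi$. The normalized functionals $\varphi_\iota((\one-q)\,\cdot\,(\one-q))$ also converge to $\varphi$, and they vanish on the new $x_1^*x_1$. One of them therefore satisfies (\ref{witness}).

Finally choose a unit vector $a\perp u_0$ and put $\sigma=\kb aa\ot\varphi$. Then $\sigma(w)=|\la a,u_1\ra|^2\varphi(x_1^*x_1)=0$. By (\ref{poisson}),
\[
\sigma_t(w)=t\,R\varphi(w)+O(t^2)<0
\]
for all small $t>0$. This shows that $\sigma_t$ is distillable.
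\end{proof}

\begin{rem}
Let $\dim\cH_2<\infty$ and $Q>0$. For a fixed plane $V$, the normality condition of Lemma \ref{normal}(a), multiplied by $|\det X|^2$, is polynomial in $b$ and $\bar b$. So for almost every $b$ there is an $a$ such that $a\ot b$ becomes distillable immediately. This cannot hold for all product states: a faithful product state lies in the interior of the separable set and remains there for some time.
\end{rem}

\subsection{The rate of entanglement production}

Let $N$ denote the negativity. We consider the entangling power of one flip and the largest entanglement available at time $t$:
\[
\kappa=\sup_\varphi N(R\varphi),\qquad
N_{\max}(t)=\sup\{N(\sigma_t):\sigma\text{ normal and separable}\}.
\]
The estimate rests on the following inequality, which is proved in Appendix B.

\begin{lem}\label{key}
The state (\ref{M}) satisfies $Q^2\le32\,\|\rho_1\|\,N(M)$.
\end{lem}

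\begin{prop}\label{rate}
For every $t\ge0$,
\begin{equation}\label{time}
\tfrac12(1-e^{-t})\kappa-\tfrac n2t^2\le N_{\max}(t)\le(1-e^{-t})\kappa .
\end{equation}
Moreover,
\begin{equation}\label{lower}
\kappa\ge\frac{Q^2}{32\|\rho_1\|}-\varepsilon\ge\frac{Q^2}{32}-\varepsilon,
\end{equation}
where $\varepsilon=0$ if $\cA_2$ is not of type I, and $\varepsilon=n^{3/2}(\Tr\rho_2^2)^{1/4}$ if it is. The exponent of $Q$ cannot be lowered, even for $n=2$.
\end{prop}

\begin{proof}
Inequality (\ref{lower}) follows from Lemmas \ref{key} and \ref{approx} and the continuity bound (\ref{lip}) of Appendix A. The upper bound in (\ref{time}) follows from (\ref{poisson}) and the convexity of $N$.

For the lower bound, note that $N(R\varphi)$ is a supremum of weak$^*$ continuous affine functions of $\varphi$. Hence pure states suffice in the definition of $\kappa$. Fix one with $\nu=N(M_b)>0$; if there is none, the bound is trivial. Let $-\delta$ be the lowest eigenvalue of the partial transpose $M_b^\Gamma$, with eigenvector $\psi$. Since $n\ge2$, there is a unit vector $a$ with $\bar a\ot b\perp\psi$.

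Compress $M_b^\Gamma$ to $(\bar a\ot b)^\perp$. The negative part of the compression has trace at least $\delta$, because $\psi$ is retained. By eigenvalue interlacing this trace is also at least $\nu-\delta$, so it is at least $\nu/2$. The same compression annihilates the partial transpose of $\sigma=\kb aa\ot\varphi$. Thus
\[
N\big(e^{-t}\sigma+(1-e^{-t})R\varphi\big)\ge\tfrac12(1-e^{-t})\nu .
\]
By (\ref{poisson}) this state is within $t^2$ of $\sigma_t$ in norm, so (\ref{lip}) gives $N(\sigma_t)\ge\frac12(1-e^{-t})\nu-\frac n2t^2$. Approximating $\varphi$ weak$^*$ by normal states and using lower semicontinuity of $N$ proves (\ref{time}).

For optimality consider the two-qubit state with
\begin{equation}\label{example}
S=P\ot\one+v\,s^1\ot s^3,\qquad P=\tau\,\mathrm{diag}(2,1),\qquad10\tau^2+4v^2=1,
\end{equation}
where $\tau>0$ and $v>0$ is small. Here $\rho_2=\one/2$, $\gamma=\sqrt2S$ and $Q^2=16\tau^2v^2$. Adjoining any factor in an independent faithful state to the environment changes neither $\gamma$ nor $Q$, so the example is available with $\varepsilon=0$. Put $J=Ps^1P^{-1}$ and $\gamma'=\sqrt2(P\ot\one+vJ\ot s^3)$. Expanding both sides gives
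\[
M_b^\Gamma=\gamma'(\one\ot\kb bb)\gamma'^*+2v^2(\one-JJ^*)\ot\kb{s^3b}{s^3b}.
\]
The first term is positive and $JJ^*=\mathrm{diag}(4,\frac14)$. Hence $\kappa\le6v^2\le4Q^2$ for small $v$, while $Q\to0$.
\end{proof}

Thus the best initial rate of production lies between $\kappa/2$ and $\kappa$.

\subsection{Entanglement and temperature}

Consider spins of a fixed finite dimension on $\mathbb Z^d$ with a uniformly bounded interaction $\{h_X\}$ of finite range, and let $0<\beta<\infty$. Let $\omega$ be either the Gibbs state of a finite region containing the block $\Lambda_I$, or an extremal KMS state of the whole lattice. In the second case $\cA$ is the factor generated in the GNS representation, and $\cA_2$ is the relative commutant of $\cA_1$. It is not of type I (Appendix A), so $\varepsilon=0$ in (\ref{lower}). Let $H_I$ be the sum of those terms $h_X$ of the Hamiltonian for which $X$ meets $\Lambda_I$.

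\begin{prop}\label{lattice}
Case (i) of Proposition \ref{main} occurs if and only if $H_I$ commutes with the projections $\kb{e_i}{e_i}\ot\one$ for some orthonormal basis $\{e_i\}$ of the block. In particular, the alternative depends neither on $\beta$ nor on the choice of the extremal KMS state.
\end{prop}

\begin{proof}
A projection $q\in\cA_1$ commutes with $\rho$ exactly when it is fixed by the modular group. By the KMS condition, this group is the Hamiltonian evolution with rescaled time \cite{BR}. The generator of that evolution sends $q$ to $i[H_I,q]$, and the representation is faithful on local observables.
\end{proof}

The condition says that the partial expectations of $H_I$ in states of the environment commute. It holds for the classical Ising model. To see that it fails in the usual quantum models, take a site $y$ adjacent to the block and sum over its neighbours $x\in\Lambda_I$. For the XXZ model with nonzero transverse coupling, the span of the partial expectations contains $\sum_xs_x^1$ and $\sum_xs_x^2$. For the Ising model with nonzero coupling and transverse field, it contains $\sum_xs_x^3$ and the Hamiltonian of the block. Neither pair commutes, so these models produce distillable entanglement at every finite temperature.

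At high temperature the whole time course can be computed. Let $\dim\cH_2<\infty$, $\rho\propto e^{-\beta H}$ and $\sigma=\alpha\ot\kb bb$, where $\alpha$ is any state of the block. Complete $c_0=b$ to an orthonormal basis $\{c_j\}$. For $j\ge1$ let $K_j\in M_n$ be the traceless part of $(\one\ot\la c_j|)H(\one\ot|b\ra)$.

\begin{prop}\label{profile}
Fix $t>0$ and put $p=1-e^{-t}$, $\alpha_t=e^{-t}\alpha+p\one/n$. As $\beta\to0$,
\[
N(\sigma_t)=\tfrac14\beta^2\Tr(\Delta_t)_-+O(\beta^3),
\]
where $(\Delta_t)_-$ is the negative part of the block matrix
\[
(\Delta_t)_{jk}=\frac pnK_kK_j^*+\frac{t-p}{n^2}\Tr(K_kK_j^*)\one-\frac{p^2}{n^2}K_j^*\alpha_t^{-1}K_k,\qquad j,k\ge1 .
\]
\end{prop}

\begin{proof}
We have $\gamma=n^{-1/2}(\one-\beta H'/2)+O(\beta^2)$, where $H'=H-\one\ot\Tr_1H/n$. Since $\Tr_1H'=0$, the map $\Phi=\Tr_1\circ R$ equals $\mathrm{id}+O(\beta^2)$. Solving the master equation gives
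\[
\sigma_t=e^{-t}\sigma+\int_0^te^{s-t}R\,e^{s(\Phi-\mathrm{id})}(\kb bb)\,ds
=e^{-t}\sigma+pM_b+\frac{t-p}{n}\,\one\ot(\Phi-\mathrm{id})(\kb bb)+O(\beta^3).
\]
In the basis $\{c_j\}$ the blocks are therefore, for $j,k\ge1$,
\begin{gather*}
(\sigma_t)_{00}=\alpha_t+O(\beta),\qquad(\sigma_t)_{j0}=-\frac{\beta p}{2n}K_j+O(\beta^2),\\
(\sigma_t)_{jk}=\frac{\beta^2}4\Big(\frac pnK_jK_k^*+\frac{t-p}{n^2}\Tr(K_jK_k^*)\one\Big)+O(\beta^3).
\end{gather*}
Transpose the block indices and take the Schur complement of the positive definite $00$ block. This complement is $\beta^2\Delta_t/4+O(\beta^3)$. The congruence that separates it from the $00$ block is $\one+O(\beta)$. By the min-max principle, it changes each eigenvalue by a factor $1+O(\beta)$.
\end{proof}

For example, let $H=\sum_ks^k\ot s^k$, $\alpha=\kb{\downarrow}{\downarrow}$ and $b=|\uparrow\ra$. Then $K_1=2\kb{\uparrow}{\downarrow}$ and
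\[
N(\sigma_t)=\tfrac14\beta^2\max\{0,\,3(1-e^{-t})-t\}+O(\beta^3).
\]
The entanglement becomes small as $\beta\to0$, but it is still present at times of order one.

\section{Two-point correlation functions}

We now express the criterion through correlation functions of the reference state, and then compare it with the factorization studied in \cite{KM}.

\subsection{Correlations and entanglement}

For $G\in\cA_2$ define $\Omega(G)\in M_n$ by $\Tr\Omega(G)F=\omega(F\ot G)$. Zero discord on the block means that all the $\Omega(G)$ are diagonal in one basis. As the family is closed under adjoints, this means that they commute \cite{DVB}. The following estimate makes the test quantitative.

\begin{prop}\label{twopoint}
For all contractions $G,G'\in\cA_2$, with $\varepsilon$ as in (\ref{lower}),
\[
\kappa\ge\frac1{512}\big\|[\Omega(G),\Omega(G')]\big\|_1^2-\varepsilon .
\]
\end{prop}

\begin{proof}
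By (\ref{AB}), $\Omega(G)=\sum g_{\mu\mu'}A_\mu A_{\mu'}$, where $g_{\mu\mu'}=\la B_\mu,B_{\mu'}G\ra$ is a matrix of norm at most one. Define $g'$ from $G'$ in the same way, and put $C_{\mu\nu}=[A_\mu,A_\nu]$. Then
\[
[\Omega(G),\Omega(G')]=\sum g_{\mu\mu'}g'_{\nu\nu'}\big(A_\mu C_{\mu'\nu}A_{\nu'}+A_\nu C_{\mu\nu'}A_{\mu'}+A_\mu A_\nu C_{\mu'\nu'}+C_{\mu\nu}A_{\nu'}A_{\mu'}\big).
\]
The block column $\mathbf A=(A_\mu)$ has Hilbert--Schmidt norm one, and $\|C\|_2=Q$. The first two sums are $\mathbf A^*gCg'\mathbf A$ and $-\mathbf A^*g'Cg\mathbf A$, so each has trace norm at most $Q$. Each of the last two is a product of a block row, the contraction $g\ot g'$, and a block column. One outer factor has Hilbert--Schmidt norm $Q$, and the other has norm $(\sum\|A_\mu A_\nu\|_2^2)^{1/2}=\|\rho_1\|_2\le1$. The commutator thus has trace norm at most $4Q$. Now apply (\ref{lower}).
\end{proof}

For a single spin $\frac12$ in an infinite lattice, and self-adjoint contractions $G,G'$, this reads
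\[
\kappa\ge\frac{|\vec m(G)\times\vec m(G')|^2}{512},\qquad m_k(G)=\omega(s^k\ot G).
\]

\begin{rem}
Let $2\le\dim\cH_2<\infty$. The equations $[\Omega(G),\Omega(G')]=0$ define a proper real algebraic set of states, while the separable states form a convex body. Hence the reference states with entangling dynamics are open, dense and of full measure among the faithful separable states.
\end{rem}

\subsection{Factorization and entanglement}

Let $\dim\cH_2<\infty$. Factorization in the sense of \cite{KM} amounts to
\begin{equation}\label{fact}
\omega\big(E(F\ot\one)(\one\ot G)\big)=\omega(F\ot G)\qquad\text{for all }F,G.
\end{equation}
It is characterized there through matrix elements, and structurally under commutativity or nondegeneracy assumptions. The self-adjointness argument used there for the nondegenerate case leads to a structural criterion with no extra assumption.

\begin{prop}\label{factor}
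Identity (\ref{fact}) holds if and only if
\[
[\rho,\one\ot\rho_2]=0\qquad\text{and}\qquad\sum_{\mu\nu}[A_\mu,A_\nu]\ot[B_\mu,B_\nu]=0 .
\]
Even for separable two-qubit reference states, it is neither sufficient nor necessary for $T_t$ to preserve separability.
\end{prop}

\begin{proof}
For $F=F^*$ put $X_F=\Tr_1S(F\ot\one)S$ and $Y_F=\Tr_1\rho(F\ot\one)$. Both are self-adjoint, and (\ref{fact}) says that $\rho_2^{1/2}X_F\rho_2^{-1/2}=Y_F$. Comparing this with its adjoint gives $[X_F,\rho_2]=0$. So (\ref{fact}) is equivalent to $[Y_F,\rho_2]=0$ and $X_F=Y_F$ for all $F$. These are the two stated conditions, because
\[
Y_F-X_F=\tfrac12\sum_{\mu\nu}\Tr\big([A_\mu,A_\nu]F\big)\,[B_\mu,B_\nu].
\]
The state (\ref{example}) is separable, being diagonal on the second qubit. It satisfies both conditions and has $Q>0$. Exchanging its two qubits gives a separable state with $Q=0$ and $[\rho,\one\ot\rho_2]\ne0$. Proposition \ref{main} completes the proof.
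\end{proof}

\section{Conclusions}

A block spin-flip dynamics either can be run with classical messages or produces distillable entanglement at once. Discord on the block decides between the two cases. For lattice systems this is a finite algebraic test on the terms of the Hamiltonian that touch the block. It applies equally at low temperature in infinite volume and at high temperature, where the equilibrium state is separable. The correlation functions that detect the effect are those of Proposition \ref{twopoint}; factorization is a different property.

As in \cite{KM}, we have considered the generator of one block. Sums over many blocks are not covered, since the noise of one flip may hide the entanglement created by another. For a small environment the term $\varepsilon$ can make (\ref{lower}) empty, although Proposition \ref{main} still applies. We do not know whether this term can be removed, and we do not claim that the constant $32$ is optimal.

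\section*{Appendix A}

\emph{Entanglement.} A state on $M_n\ot\cA_2$ is separable if it lies in the weak$^*$ closed convex hull of the product states, and entangled otherwise. Let $\Gamma$ be the transposition on $M_n$. The negativity \cite{VW} is
\[
N(\sigma)=\sup\{-\sigma(Y^\Gamma):Y\in\cA,\ 0\le Y\le\one\}.
\]
It is convex, weak$^*$ lower semicontinuous, and zero on separable states. If $\sigma$ is given by a density matrix in an irreducible representation, Kaplansky's density theorem shows that $N(\sigma)$ is the trace of the negative part of its partial transpose. Either factor may be transposed here. Since $\Gamma$ has norm at most $n$ on $\cA$ and $\|Y-\one/2\|\le1/2$,
\begin{equation}\label{lip}
|N(\sigma)-N(\sigma')|\le\tfrac n2\|\sigma-\sigma'\| .
\end{equation}

We call $\sigma$ distillable if, for some $x_0,x_1\in\cA_2$, the positive functional $F\ot\kb jk\mapsto\sigma(F\ot x_j^*x_k)$ on $M_n\ot M_2$ is not PPT. Equivalently, $\sigma(w)<0$ for some $w$ of the form appearing in (\ref{witness}). For a density matrix on $\bC^n\ot\cK$, this says that its compression to $\bC^n\ot V$ is not PPT for some plane $V$. Such states are entangled, and Bell pairs can be distilled from them \cite{dist}.

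\medskip
\emph{Operator algebras.} We use the following standard facts.
\begin{enumerate}
\item In Haagerup's spaces \cite{Terp}, $L_p(M_n\ot\cA_2)=M_n\ot L_p(\cA_2)$, and products, powers and the trace on $L_1$ obey the usual rules. If $x\in L_2(\cA_2)$ and $x^*x\le\rho_2$, then $x=y\rho_2^{1/2}$ for a unique $y\in\cA_2$. The modular group of $\omega$ is $\rho^{it}(\cdot)\rho^{-it}$.
\item The normal states of a von Neumann algebra are weak$^*$ dense in its state space.
\item In an irreducible representation of a $C^*$-algebra, any bounded operator agrees on a given finite-dimensional subspace with an element of the algebra (Kadison's transitivity theorem \cite[\S2.8]{Dix}).
\item The pure states of a prime antiliminal unital $C^*$-algebra are weak$^*$ dense in its state space (Glimm's theorem \cite[11.2.4]{Dix}). Every factor is prime. A factor not of type I is antiliminal, since it has no nonzero abelian projection.
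\end{enumerate}

We finally check that the factor of an extremal KMS state in Section 3.4 is not of type I. Otherwise $\rho$ is a density matrix and $h=-\log\rho$ has compact resolvent. Let $\psi$ be a unit eigenvector of $h$. Let $u_x,v_x$ be the clock and shift unitaries at site $x$, so that $u_xv_x=\zeta v_xu_x$ with a fixed $\zeta\ne1$. Their commutators with $h$ are uniformly bounded, so the vectors $u_x\psi$ and $v_x\psi$ stay in a compact set. As $x\to\infty$, weak limit points of $u_x$ and $v_x$ are central, hence scalar. Along a subnet, therefore, $u_x\psi$ and $v_x\psi$ converge in norm to multiples of $\psi$. Then $[u_x,v_x]\psi\to0$, which contradicts $\|[u_x,v_x]\psi\|=|\zeta-1|$.

\section*{Appendix B}

\begin{proof}[Proof of Lemma \ref{key}]
Put $r=\rho_1=\sum A_\mu^2$, $\lambda=\|r\|$ and $N=N(M)$. Block matrices are indexed by $\mu,\nu$. The partial transpose of $M$ on the second factor is $U_{\mu\nu}=A_\nu A_\mu$, so $\Tr U=1$ and $\Tr U_-=N$. For vectors $x_\mu\in\bC^n$, the Cauchy--Schwarz inequality gives
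\[
\Big|\sum_{\mu\nu}\la x_\mu,U_{\mu\nu}x_\nu\ra\Big|
=\Big|\sum_{\mu\nu}\la A_\nu x_\mu,A_\mu x_\nu\ra\Big|\le\sum_\mu\la x_\mu,rx_\mu\ra .
\]
Hence $\|U\|\le\lambda$, and the block matrix $\Pi_{\mu\nu}=r^{-1/2}U_{\mu\nu}r^{-1/2}$ satisfies $0\le\one-\Pi\le2$.

\medskip
\emph{Step 1: small negativity forces $\Pi U$ to be close to $U$.} Work in an eigenbasis of $r$, with eigenvalues $r_i$, and set
\[
\ell=\sum_{\mu,i,j}|(A_\mu)_{ij}|^2\,\frac{(\sqrt{r_i}-\sqrt{r_j})^2}{\sqrt{r_ir_j}}\ge0 .
\]
The numbers $|(A_\mu)_{ij}|^2$ are symmetric in $i,j$ and sum to one. Thus $2\Tr r^{1/2}\Theta(r^{-1/2})=2+\ell$. Expanding $\|\Theta(r^{-1/2})-r^{1/2}\|_2^2\ge0$, we obtain
\[
\Tr U\Pi=\sum_{\mu\nu}\Tr A_\nu A_\mu r^{-1/2}A_\mu A_\nu r^{-1/2}=\|\Theta(r^{-1/2})\|_2^2\ge1+\ell .
\]
Since $|U|=U+2U_-$, it follows that $\Tr|U|(\one-\Pi)\le4N-\ell$. The inequalities $(\one-\Pi)^2\le2(\one-\Pi)$ and $U^2\le\lambda|U|$ then give
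\begin{equation}\label{b1}
\|(\one-\Pi)U\|_2^2\le2\lambda(4N-\ell).
\end{equation}

\medskip
\emph{Step 2: two approximations of the commutators.} Put $Y_{\mu\nu}=A_\mu r^{-1/2}A_\nu$ and $D_{\mu\nu}=Y_{\mu\nu}-Y_{\nu\mu}$. Define
\[
C_{\mu\nu}=[A_\mu,A_\nu],\qquad C'_{\mu\nu}=-r^{-1/2}\Theta(D_{\mu\nu}),\qquad C''_{\mu\nu}=r^{1/2}D_{\mu\nu}.
\]
Block multiplication gives
\[
\big((\one-\Pi)U\big)_{\mu\nu}=A_\nu A_\mu-r^{-1/2}\Theta(Y_{\mu\nu}).
\]
Subtracting the same expression with $\mu$ and $\nu$ exchanged yields $C'_{\mu\nu}-C_{\mu\nu}$. This operation at most doubles the Hilbert--Schmidt norm, so (\ref{b1}) implies
\begin{equation}\label{b2}
\|C-C'\|_2^2\le8\lambda(4N-\ell).
\end{equation}
Next, $A_\mu A_\nu-r^{1/2}Y_{\mu\nu}=[A_\mu,r^{1/2}]\,r^{-1/2}A_\nu$. Using $\sum A_\nu^2=r$ and $\sqrt{r_ir_j}\le\lambda$, we find
\[
\sum_{\mu\nu}\|A_\mu A_\nu-r^{1/2}Y_{\mu\nu}\|_2^2=\sum_\mu\big\|[A_\mu,r^{1/2}]\big\|_2^2\le\lambda\ell .
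\]
The same antisymmetrization gives
\begin{equation}\label{b3}
\|C-C''\|_2^2\le4\lambda\ell .
\end{equation}

\medskip
\emph{Step 3: the two approximations have nonpositive inner product.} Here the positivity of $S$ enters. By (\ref{theta}),
\[
\la C'',C'\ra=-\sum_{\mu\nu}\Tr D_{\mu\nu}^*\Theta(D_{\mu\nu})\le0 .
\]
Therefore
\[
\|C-C'\|_2^2+\|C-C''\|_2^2-\|C\|_2^2=\|C-C'-C''\|_2^2-2\la C'',C'\ra\ge0 .
\]
Together with (\ref{b2}) and (\ref{b3}), this gives
\[
Q^2=\|C\|_2^2\le32\lambda N-4\lambda\ell\le32\lambda N .\qedhere
\]
\end{proof}

\end{document}
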